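# Minimax Rate-Distortion for Sources with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable-rate lossy codes that must meet a distortion constraint on every source sequence. The source is unknown and has memory, and only the encoder knows the distortion measure and level. We assume a mixing condition that holds for all irreducible aperiodic Markov and hidden Markov sources, and assume nothing about the rate-distortion function. For compact finite-state classes, one code has two guarantees. Averaged over the distortion level, its redundancy is $O(\ln n/n)$, uniformly in the source and the distortion measure. At each fixed level, its worst-case redundancy is $(\kappa+o(1))/\sqrt n$, with an explicit constant that no code can improve. Only sources at their zero-rate threshold contribute to $\kappa$, because, as we prove, the rate-distortion function has no other corner. The proofs use splicing of test channels, a Haar expansion in the Lagrange multiplier, and a coboundary argument.

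## I. Introduction

A code is *$d$-semifaithful* if it reproduces every source block within distortion $d$. Its *redundancy* is its expected rate minus the rate-distortion function.

For a known memoryless source, Zhang, Yang and Wei [3] showed under regularity conditions that the optimal redundancy has order $\ln n/n$, and Fan [4] recently determined the coefficient. Yu and Speed [5] obtained the same order with weakly universal codes, and [2], [6] added universality over the distortion measure.

Mahmood and Wagner [1] found that strong, or minimax, universality behaves differently. For a fixed distortion measure they proved an upper bound of $O(\ln^{3/2}n/\sqrt n)$ and gave an example requiring $\Omega(1/\sqrt n)$. Uniformly over distortion measures they proved convergence without a rate. They attributed the slow convergence to sources of nearly zero rate.

All of these results concern memoryless sources. With memory, Ornstein and Shields [7] constructed universal $d$-semifaithful codes without a rate of convergence. Kontoyiannis and Zhang [8] expressed the optimal length through probabilities of distortion balls, and evaluated the redundancy in the memoryless case.

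Rates are available under weaker criteria. For a known Markov source and an *expected* distortion constraint, $O(\ln n/n)$ follows from [10] and [11]. Raginsky [12] bounded the Lagrangian redundancy for parametric mixing sources. Enforcing the constraint on every block is harder, since correcting distortion fluctuations of order $\sqrt n$ directly costs at least order $\sqrt n$ nats. The memoryless proofs avoid this cost through the product form of the optimal test channel. Even for a binary Markov source, that channel is generally known only at small distortion [9].

We determine the minimax redundancy without knowing the test channel. For any compact class of finite-state sources, we construct codes $\tilde C_n$ whose redundancy $\mathcal R_n$ satisfies
$$\sup_{P,\rho}\int_{d_0}^1\mathcal R_n(\tilde C_n,P,d,\rho)\,\mathrm dd=O\!\left(\frac{\ln n}{n}\right)$$
and, at each level $d$,
$$\lim_{n\to\infty}\sqrt n\,\sup_{P,\rho}\mathcal R_n(\tilde C_n,P,d,\rho)=\sup_{P,\rho:\ d_{\max}=d}\frac{\lambda_0\,\sigma}{\sqrt{2\pi}}.$$
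Here $d_{\max}$ is the least distortion attainable at rate zero, $-\lambda_0$ is the left slope of the rate-distortion function there, and $\sigma^2$ is the asymptotic variance of the zero-rate distortion. The order in the first formula and the constant in the second are optimal. Thus the zero-rate effect identified in [1] is the only cause of $1/\sqrt n$ redundancy, with or without memory.

| Paper | Sources | Universal in | Guarantee | Redundancy |
|---|---|---|---|---|
| [3], [4] | memoryless | none | pointwise | $\Theta(\ln n/n)$ |
| [5] | memoryless | $P$ | regular $P$ | $O(\ln n/n)$ |
| [7] | ergodic | $P$ | pointwise | $o(1)$ |
| [1] | memoryless | $P$ | minimax | $O(\ln^{3/2}n/\sqrt n)$ |
| [1] | memoryless | $P,\rho$ | minimax | $o(1)$ |
| Theorem 2 | finite-state | $P,\rho,d$ | minimax, averaged over $d$ | $O(\ln n/n)$ |
| Theorem 4 | finite-state | $P,\rho,d$ | minimax at each $d$ | $(\kappa+o(1))/\sqrt n$ |

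*Table I. Redundancy of $d$-semifaithful codes.*

We do not prove a logarithmic bound at *every* level $d\ne d_{\max}$. At an exceptional level our bound is $o(1/\sqrt n)$. We also do not determine the coefficient of $\ln n/n$, and the codes are not computationally efficient.

Section II fixes notation and Section III states the results. Sections IV and V develop the Lagrangian estimates and a $d$-ball lemma. Sections VI–IX prove the theorems.

## II. Preliminaries

The source alphabet $A$ and reconstruction alphabet $B$ have finite sizes $J$ and $K$. Lengths are measured in nats. Let $\mathcal D$ be the set of distortion measures $\rho:A\times B\to[0,1]$ with $\min_b\rho(a,b)=0$ for every $a$. For strings, $\rho(x,y)=\sum_i\rho(x_i,y_i)$ is the total distortion. The $d$-ball of $x\in A^n$ is
$$\mathcal B(x)=\{y\in B^n:\rho(x,y)\le nd\}.$$

Fix $\Psi<\infty$. Let $\mathcal M$ be the set of stationary laws $P$ on $A^{\mathbb Z}$ satisfying the $\psi$-mixing condition
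$$|P(E\cap E')-P(E)P(E')|\le\Psi k^{-3}P(E)P(E')\tag{1}$$
for all $k\ge1$, $E\in\sigma(X_i:i\le0)$ and $E'\in\sigma(X_i:i\ge k)$. For functions $f,g$ measurable with respect to these two $\sigma$-fields, (1) gives
$$|\mathbb Efg-\mathbb Ef\,\mathbb Eg|\le\Psi k^{-3}\,\mathbb E|f|\,\mathbb E|g|.\tag{2}$$

A class $\mathcal P\subset\mathcal M$ has lossless minimax redundancy
$$r_n=\min_M\sup_{P\in\mathcal P}D(P_{X^n}\|M).$$
A *compact finite-state class* consists of stationary finite Markov chains observed through memoryless channels, with transition matrices in a compact set of irreducible aperiodic matrices. Geometric convergence of the chains gives (1) with a common $\Psi$. Universal coding of the state-output pairs and data processing give $r_n=O(\ln n)$.

The rate-distortion function and its zero-rate threshold are
$$R(P,d,\rho)=\lim_n\frac1n\min_{\mathbb E\rho(X^n,Y^n)\le nd}I(X^n;Y^n),\qquad d_{\max}=\min_b\mathbb E\rho(X_0,b).$$

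The encoder of a universal $d$-semifaithful code $\tilde C_n$ maps $(x,\rho,d)$ to a binary string. From that string alone, the decoder must produce an element of $\mathcal B(x)$. If $l$ is the length of the string, the redundancy is
$$\mathcal R_n(\tilde C_n,P,d,\rho)=\tfrac1n\mathbb E\,l(X^n,\rho,d)-R(P,d,\rho).$$
It is nonnegative for prefix codes.

Fix $d_0\in(0,1)$. Code blocklengths satisfy $n\ge2$. The letter $C$ denotes constants depending only on $J,K,\Psi,d_0$. We write $\overline V=V-\mathbb EV$ and set
$$c=\ln(1+\Psi),\qquad L=\lceil(1+\ln K)/d_0\rceil,\qquad \mathcal G=\{0,\tfrac1n,\tfrac2n,\dots,L\}.$$

For real $\lambda$ and a distribution $Q$ on $B^n$, let $Z_{Q,\lambda}(x)=\sum_yQ(y)e^{-\lambda\rho(x,y)}$. Choose $Q_{n,\lambda}$ minimizing $\mathbb E[-\ln Z_{Q,\lambda}(X^n)]$, and define
$$j_{n,\lambda}=-\ln Z_{Q_{n,\lambda},\lambda},\qquad \Lambda_n=\max_{\lambda\in\mathcal G}\,[\,j_{n,\lambda}(X^n)-\lambda nd\,]\ \ge0.$$
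Up to an additive constant, $j_{n,\lambda}$ is the $n$-letter tilted information [14].

## III. Main Results

The first theorem identifies the optimal length up to logarithmic terms. The quantity $\mathbb E\Lambda_n/n$ plays the role that the expected empirical rate-distortion function plays in [1].

**Theorem 1.** *Let $\mathcal P\subset\mathcal M$.*

*(a) There is a deterministic universal prefix code $\tilde C_n$ such that, for all $P\in\mathcal P$, $\rho\in\mathcal D$ and $d\in[d_0,1]$,*
$$\mathbb E\,l\le\mathbb E\Lambda_n+r_n+C\ln n.$$

*(b) Every $d$-semifaithful code satisfies $\mathbb E\,l\ge\mathbb E\Lambda_n-C\ln n$, even if it is random, non-prefix, and designed for $(P,\rho,d)$.*

*Proof:* See Section VI.

**Proof outline:** We find neighboring multipliers whose test channels produce distortions on opposite sides of $nd$. Joining a prefix of one output to a suffix of the other meets the constraint to within one unit. This replaces the post-correction of [1] and costs only $O(\ln n)$ nats.

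**Theorem 2.** *The code of Theorem 1 satisfies*
$$\sup_{P\in\mathcal P,\ \rho\in\mathcal D}\ \int_{d_0}^1\mathcal R_n(\tilde C_n,P,d,\rho)\,\mathrm dd\le\frac{r_n+C\ln n}{n}.$$

*Proof:* See Section VII.

**Proof outline:** The integrated redundancy is controlled by the variance of the derivative of a smoothed version of $j_{n,\lambda}$ with respect to $\lambda$. We expand this derivative in the Haar basis. There are $O(\ln n)$ relevant scales, and their total contribution is $O(n\ln n)$.

The order $\ln n/n$ cannot be improved. For the uniform binary source under Hamming distortion, sphere covering gives $n\mathcal R_n\ge\frac12\ln n-O(1)$, uniformly on compact subsets of $0<d<1/2$.

**Corollary 1.** *For each $P\in\mathcal P$, $\rho\in\mathcal D$ and $\epsilon>0$, and for almost every $d\in[d_0,1]$,*
$$n\mathcal R_n(\tilde C_n,P,d,\rho)\le r_n+O(\ln^{2+\epsilon}n).$$

*Proof:* Let $\Gamma_n(d)\ge0$ be $n$ times the least redundancy of a prefix code designed for $(P,\rho,d)$. Theorem 2 for the class $\{P\}$ shows that $\sum_{k\ge1}k^{-2-\epsilon}\Gamma_{2^k}(d)$ is integrable, hence finite almost everywhere. By concatenation, $\Gamma_n\le\sum_{0\le k\le\log_2n}\Gamma_{2^k}$. By Theorem 1, $n\mathcal R_n\le\Gamma_n+r_n+C\ln n$. ∎

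The next statement is classical for memoryless sources. Differentiability of the $n$-letter functions does not imply it, since a limit of smooth convex functions can have corners.

**Theorem 3.** *For every $P\in\mathcal M$ and $\rho\in\mathcal D$, the function $d\mapsto R(P,d,\rho)$ is continuously differentiable on $(0,\infty)\setminus\{d_{\max}\}$.*

*Proof:* See Section VIII.

Now fix $d\in[d_0,1]$. If $d_{\max}\ne d$, put $\kappa(P,\rho)=0$. If $d_{\max}=d$, let $-\lambda_0$ be the left derivative of $R(P,\cdot,\rho)$ at $d$, let $b$ attain $d_{\max}$, and put
$$\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}\big(\rho(X_0,b),\rho(X_k,b)\big),\qquad\kappa(P,\rho)=\frac{\lambda_0\sigma}{\sqrt{2\pi}}.$$
Equation (7) below shows that $\kappa$ does not depend on the choice of $b$.

**Theorem 4.** *Suppose $r_n=o(\sqrt n)$, and let $\mathcal K\subset\mathcal P\times\mathcal D$ be compact, with the weak topology on $\mathcal P$. Then*
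$$\lim_{n\to\infty}\sqrt n\,\inf_{\tilde C_n}\sup_{\mathcal K}\mathcal R_n=\lim_{n\to\infty}\sqrt n\,\sup_{\mathcal K}\inf_{\tilde C_n}\mathcal R_n=\sup_{\mathcal K}\kappa(P,\rho).$$
*The codes of Theorem 1 attain the limit, and allowing random or non-prefix codes does not change it.*

*Proof:* See Section IX.

In particular, the minimax redundancy is $o(1/\sqrt n)$ on every such $\mathcal K$ whose members have positive rate. In the following example, memory does not increase the constant.

**Corollary 2.** *Fix Hamming distortion and $d<1/2$. Over any compact set of irreducible aperiodic binary Markov chains containing the Bernoulli$(d)$ source, the minimax redundancy is*
$$(1+o(1))\sqrt{\frac{d(1-d)}{2\pi n}}\ \ln\frac{1-d}{d}.$$

*Proof:* See Appendix C.

## IV. Lagrange Formulation of the $n$-Letter Problem

Let $F_n(\lambda)=\mathbb Ej_{n,\lambda}(X^n)$. We use the following standard facts [13, Ch. 2]. First,
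$$F_n(\lambda)=\min_W\,[I(X^n;Y^n)+\lambda\mathbb E\rho(X^n,Y^n)],$$
and a minimizing channel is
$$W_{n,\lambda}(y|x)=Q_{n,\lambda}(y)\,e^{j_{n,\lambda}(x)-\lambda\rho(x,y)}.\tag{3}$$
Second, the optimality conditions for $Q_{n,\lambda}$ give
$$\mathbb E\,e^{j_{n,\lambda}(X^n)-\lambda\rho(X^n,y)}\le1\quad\text{for all }y\in B^n.\tag{4}$$
Averaging (4) over $y$ yields
$$\mathbb E[e^{j_{n,\lambda}}Z_{Q,\lambda}]\le1\quad\text{for every }Q.\tag{5}$$

Call $f$ *feasible at $\lambda$* if (4) holds with $f$ in place of $j_{n,\lambda}$. Averaging over $y\sim Q_{n,\lambda}$ shows that a feasible $f$ satisfies $\mathbb Ee^{f-j_{n,\lambda}}\le1$.

For an integer interval $U$, write $j_{U,\lambda}=j_{|U|,\lambda}(X_U)$, with $j_{\emptyset,\lambda}=0$.

**Lemma 1.** *Let $P\in\mathcal M$.*

*(a) For adjacent intervals $U,V$, the cut term $\chi=j_{U\cup V,\lambda}-j_{U,\lambda}-j_{V,\lambda}$ satisfies $\mathbb Ee^{\chi}\le1$ and $\mathbb Ee^{-\chi}\le e^c$. The limit $F=\lim F_n/n$ exists, and $0\le F_n-nF\le c$.*

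*(b) $\mathbb Ee^{j_{n,\lambda'}-j_{n,\lambda}}\le e^{n|\lambda-\lambda'|}$.*

*(c) If $\lambda=\theta\lambda_1+(1-\theta)\lambda_2$ with $0\le\theta\le1$, then $\mathbb Ee^{\theta j_{n,\lambda_1}+(1-\theta)j_{n,\lambda_2}-j_{n,\lambda}}\le1$.*

*(d) For $b\in B$ and $\xi=\lambda\rho(X^n,b^n)-j_{n,\lambda}$,*
$$\mathbb E[e^{-\xi}-1+\xi]\le n[\lambda\mathbb E\rho(X_0,b)-F(\lambda)].$$

*Proof:* The first bound in (a) is (5) for a product distribution. By (2), $j_{U,\lambda}+j_{V,\lambda}-c$ is feasible, which gives the second. Jensen's inequality now gives $-c\le F_{m+n}-F_m-F_n\le0$, and Fekete's lemma completes (a). This last estimate is a Lagrangian form of the Wyner–Ziv bound [10].

For (b), $j_{n,\lambda'}-n|\lambda-\lambda'|$ is feasible at $\lambda$. For (c), the convex combination is feasible by Hölder's inequality. Part (d) follows from (4) and $F_n\ge nF$. ∎

We repeatedly use the fact that $\mathbb Ee^V\le a$ implies $\mathbb EV_+\le a$ and $\mathbb EV_+^4\le24a$.

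The function $F$ is concave on $\mathbb R$, has slopes in $[0,1]$, and vanishes at zero. For $\lambda\ge0$ it is at most $\min(\lambda d_{\max},\ln K)$. Lagrange duality at each blocklength and Lemma 1(a) give
$$R(P,d,\rho)=\max_{\lambda\ge0}[F(\lambda)-\lambda d],\qquad d>0.\tag{6}$$
The maximizers are the negatives of the subgradients of $R$, and they lie in $[0,L]$ when $d\ge d_0$. At $d=d_{\max}$ they form the interval $[0,\lambda_0]$, on which $F(\lambda)=\lambda d_{\max}$. If $b$ attains $d_{\max}$, Lemma 1(d) therefore gives
$$j_{n,\lambda}=\lambda\rho(X^n,b^n)\quad\text{a.s.},\qquad0\le\lambda\le\lambda_0.\tag{7}$$

**Lemma 2.** *Let $\xi_U=\xi_{|U|}(X_U)$, with $\xi_\emptyset=0$. Suppose $\|\xi_{U\cup V}-\xi_U-\xi_V\|_4\le C_0$ for all adjacent $U,V$. Then, for integers $1\le\ell\le n$,*
$$\|\overline{\xi_n}\|_4\le C_\Psi\Big[(n/\ell)^{1/2}\big(C_0+\max_{k\le\ell}\|\xi_k\|_2\big)+(n/\ell)^{1/4}\max_{k\le\ell}\|\xi_k\|_4\Big],$$
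*where $C_\Psi\ge1$ depends only on $\Psi$.*

*Proof:* See Appendix A.

Apply Lemma 2 to $\xi_k=j_{k,\lambda}-j_{k,\lambda'}$, with $\ell=\min(n,\lceil1/|\lambda-\lambda'|\rceil)$. By Lemma 1(a,b),
$$\|\overline{j_{n,\lambda}}-\overline{j_{n,\lambda'}}\|_4\le C\big(1+\sqrt{n|\lambda-\lambda'|}\big),\qquad\lambda,\lambda'\in[0,L].\tag{8}$$

Second differences obey a sharper bound, in which the mean controls the fluctuations. For $\lambda\in[0,L]$ and $\delta>0$, define
$$\Delta_n(\delta)=2j_{n,\lambda}-j_{n,\lambda-\delta}-j_{n,\lambda+\delta},\qquad G(\delta)=2F(\lambda)-F(\lambda-\delta)-F(\lambda+\delta),$$
$$m(\delta)=\delta^2+\sup_{s\ge1}s^{-3}G(s\delta).$$
We suppress the dependence on $\lambda$. The function $G$ is nondecreasing, with $0\le G(\delta)\le\delta$. Moreover,
$$0\le\mathbb E\Delta_n(\delta)\le nG(\delta)+2c,\qquad m(\delta)\le m(s\delta)\le s^3m(\delta)\quad(s\ge1).\tag{9}$$
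In particular, $m$ is continuous.

**Lemma 3.** *For $\lambda\in[0,L]$ and $0<\delta\le L$,*
$$\|\overline{\Delta_n(\delta)}\|_4\le C\sqrt{1+n\,m(\delta)}.$$

*Proof:* See Appendix B.

## V. A Random $d$-Ball Lemma

**Lemma 4.** *For $P\in\mathcal M$, $\rho\in\mathcal D$ and $d\in[d_0,1]$, there is a distribution $Q^*$ on $B^n$ with*
$$\mathbb E[-\ln Q^*(\mathcal B(X^n))]\le\mathbb E\Lambda_n+C\ln n.$$

*Proof:* For each $\lambda\in\mathcal G$, draw $Y^\lambda\sim W_{n,\lambda}(\cdot|X^n)$. Let $U$ range over the prefixes and suffixes of $\{1,\dots,n\}$, and let $Q_\lambda^U$ be the marginal of $Q_{n,\lambda}$ on $U$. There are $O(n^2)$ pairs $(\lambda,U)$.

By Lemma 1(a,b), with probability at least $1-C/n$ all pairs satisfy
$$|j_{n,\lambda}-j_{U,\lambda}-j_{U^c,\lambda}|\le3\ln n,\qquad j_{U,\lambda+1/n}\le j_{U,\lambda}+3\ln n.\tag{10}$$

Given $X_U$, call $z\in B^U$ *bad* for $(\lambda,U)$ if, with $r=\rho(X_U,z)$,
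$$Q_\lambda^U\{z':\rho(X_U,z')\le r\}<n^{-7}e^{\lambda r-j_{U,\lambda}}.$$
Use (3) and (10), then (2), and then (4) on $U^c$. The probability that (10) holds and $Y^\lambda_U$ is bad is at most
$$(1+\Psi)n^3\ \mathbb E\sum_{z\text{ bad}}Q_\lambda^U(z)\,e^{j_{U,\lambda}-\lambda\rho(X_U,z)}.$$
Group the bad strings into $n+1$ bins by the integer part of their distortion. Applying the definition to the bad string of largest distortion in a bin shows that the bin contributes at most $e^Ln^{-7}$ to the sum. The displayed bound is thus $O(n^{-3})$.

Summing (4) over $y$ gives $\mathbb Ee^{j_{n,L}}\le K^n$. Hence, by (3),
$$\Pr\{\rho(X^n,Y^L)>nd\}\le K^ne^{-Lnd}\le e^{-n}.$$
Outside an event of probability $C/n$, therefore, (10) holds, no $Y_U^\lambda$ is bad, and $Y^L\in\mathcal B(X^n)$. Suppose all three hold.

If $Y^0\in\mathcal B(X^n)$, then $Q_{n,0}(\mathcal B(X^n))\ge n^{-7}$.

Otherwise there are neighbors $\lambda$ and $\lambda'=\lambda+1/n$ with $Y^\lambda\notin\mathcal B(X^n)$ and $Y^{\lambda'}\in\mathcal B(X^n)$. Replace the letters of $Y^\lambda$ by those of $Y^{\lambda'}$ from left to right. Each replacement changes the distortion by at most one. So for some prefix $U$, the distortions $r'=\rho(X_U,Y_U^{\lambda'})$ and $r=\rho(X_{U^c},Y_{U^c}^{\lambda})$ satisfy $nd-1<r'+r\le nd$. Neither piece is bad, so (10) gives
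$$(Q_{\lambda'}^U\otimes Q_\lambda^{U^c})(\mathcal B(X^n))\ge n^{-14}e^{\lambda'r'+\lambda r-j_{U,\lambda'}-j_{U^c,\lambda}}\ge e^{-L}n^{-20}e^{-\Lambda_n}.$$

Let $Q^*$ be the equal-weight mixture of all these $O(n^2)$ product distributions, $Q_{n,0}$, and the uniform distribution. The uniform component ensures $-\ln Q^*(\mathcal B(x))\le Cn$ for every $x$. The exceptional event thus contributes at most $C$ to the expectation. ∎

## VI. Proof of Theorem 1

**Achievability.** As observed in [2], there are at most $n^C$ distinct maps $x\mapsto\mathcal B(x)$. Indeed, each is determined by the signs of at most $(n+1)^{JK}$ linear forms in the $JK+1$ variables $(\rho,d)$, one form for each joint type.

Let $M$ attain $r_n$. For each map $\mathcal B$, let $Q_{\mathcal B}$ maximize $\mathbb E_M\ln Q(\mathcal B(X^n))$. The first-order optimality condition gives
$$\mathbb E_M\frac{Q(\mathcal B(X^n))}{Q_{\mathcal B}(\mathcal B(X^n))}\le1\quad\text{for every }Q.$$
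Apply this to the distribution $Q^*$ of Lemma 4. The inequality $\mathbb E_Pf\le D(P_{X^n}\|M)+\ln\mathbb E_Me^f$ then yields
$$\mathbb E_P[-\ln Q_{\mathcal B}(\mathcal B(X^n))]\le\mathbb E\Lambda_n+r_n+C\ln n.\tag{11}$$

Let $Q^\circ$ be the equal-weight mixture of the $Q_{\mathcal B}$ and the uniform distribution. It also satisfies (11), with a larger $C$.

Draw independent codewords from $Q^\circ$, and put $N=\ln(2J^nn^C)$. For a given pair $(x,\mathcal B)$, the first $\lceil N/Q^\circ(\mathcal B(x))\rceil$ codewords all miss $\mathcal B(x)$ with probability at most $e^{-N}$. By the union bound, some codebook has no such failure. The encoder sends the first index in $\mathcal B(x)$ with the Elias code [19]. This index is at most $e^{Cn}$, so the length is at most $-\ln Q^\circ(\mathcal B(x))+C\ln n$.

**Converse.** We follow [8], [15]. For a deterministic prefix code, Kraft's inequality gives a distribution $Q$ such that, for all $\lambda\ge0$,
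$$e^{-l(x)}\le Q(\mathcal B(x))\le e^{\lambda nd}Z_{Q,\lambda}(x).$$
By (5), $\mathbb Ee^{\Lambda_n-l}\le|\mathcal G|$. Jensen's inequality gives (b).

For a random code, condition on the randomness. For a non-prefix code, we may assume $\mathbb El\le Ln$, since $\Lambda_n\le Ln$. Prepending an Elias description of the length makes it a prefix code at expected cost $O(\ln n)$. ∎

## VII. Proof of Theorem 2

**Smoothing.** Let $Q^{\rm mix}$ be the equal-weight mixture of the $Q_{n,\lambda}$ over $\lambda\in n^{-1}\mathbb Z\cap[-L,2L]$. Define
$$h(\lambda)=-\ln Z_{Q^{\rm mix},\lambda}(X^n),\qquad h_0=\mathbb Eh.$$
Both functions are smooth and concave, vanish at zero, and have slopes in $[0,n]$.

By (5), $\mathbb Ee^{j_{n,\lambda}-h(\lambda)}\le1$. If $\lambda'$ is the mixture index nearest to $\lambda$, then $h(\lambda)\le j_{n,\lambda'}+1+\ln(3Ln+1)$. With Lemma 1(b), these bounds give
$$\mathbb Ee^{|h(\lambda)-j_{n,\lambda}|}\le Cn,\qquad\lambda\in[-L,2L].\tag{12}$$

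For $f\in\{h,h_0\}$, put
$$f^*(s)=\max_{0\le\lambda\le L}[f(\lambda)-\lambda s]=\int_0^L(f'(\lambda)-s)_+\,\mathrm d\lambda.$$
By (12), Lemma 1(a) and (6),
$$\mathbb E\Lambda_n-nR(P,d,\rho)\le\mathbb Eh^*(nd)-h_0^*(nd)+C\ln n.$$
Also $\mathbb Eh^*\ge h_0^*$ and $\int_0^nf^*(s)\,\mathrm ds=\frac12\int_0^L(f')^2$. Therefore
$$\int_{d_0}^1[\mathbb E\Lambda_n-nR]\,\mathrm dd\le\frac1{2n}\int_0^L\operatorname{Var}h'(\lambda)\,\mathrm d\lambda+C\ln n.\tag{13}$$
By Theorem 1, it remains to bound the integral on the right by $Cn\ln n$.

**Haar expansion.** Put $\hat\Delta(\delta)=2h(\lambda)-h(\lambda-\delta)-h(\lambda+\delta)$. For a dyadic subinterval $S=[\lambda-\delta,\lambda+\delta)$ of $[0,L)$, write $\hat\Delta_S$ and $m_S$ for the corresponding values of $\hat\Delta$ and $m$. Parseval's identity gives
$$\int_0^L\operatorname{Var}h'=\frac{\operatorname{Var}h(L)}L+\sum_S\frac{\operatorname{Var}\hat\Delta_S}{|S|}.\tag{14}$$
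The first term is at most $Cn$, by (8) and (12).

The random measure $\mu(\mathrm d\lambda)=-h''(\lambda)\,\mathrm d\lambda$ has mass at most $n$, and $0\le\hat\Delta_S\le|S|\mu(S)$. Thus the intervals with $|S|<1/n$ contribute at most $2n$ in total. There remain $O(\ln n)$ scales.

**One coefficient.** By (12), we can choose $t=C\ln n\ge1+2c$ so that, for all $\lambda\in[0,L]$ and $0<\delta\le L$,
$$\|\hat\Delta(\delta)-\Delta_n(\delta)\|_2\le t,\qquad\Pr\{|\hat\Delta(\delta)-\Delta_n(\delta)|>t\}\le1/n.\tag{15}$$
We claim that
$$\operatorname{Var}\hat\Delta_S\le C\big[n\,m_S+\mathbb E(\hat\Delta_S\wedge t)^2+((\mathbb E\hat\Delta_S)\wedge t)^2\big].\tag{16}$$

If $\mathbb E\hat\Delta_S\ge t$, this follows from Lemma 3 and (15). Suppose instead that $\mathbb E\hat\Delta_S<t$. It then suffices to show
$$\mathbb E[\hat\Delta_S^2;\ \hat\Delta_S>6t]\le Cn\,m_S.$$

If $nm(\delta)\ge1$, put $\delta'=\delta$. Otherwise choose $\delta'\in(\delta,n^{-1/2}]$ with $nm(\delta')=1$. In either case $\mathbb E\Delta_n(\delta')\le2t$, by (15) or (9) respectively. Put $\theta=\delta/\delta'$. Concavity of $h$ gives $\hat\Delta_S\le\theta\hat\Delta(\delta')$.

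Since $\hat\Delta_S\le n\delta$, the exceptional event in (15) at $\delta'$ contributes at most $n\delta^2\le nm_S$. Outside that event, $\hat\Delta_S>6t$ implies
$$\overline{\Delta_n(\delta')}\ge\hat\Delta(\delta')-3t\ge\tfrac12\hat\Delta(\delta')\ge\frac{\hat\Delta_S}{2\theta}.$$
If $\theta=1$, Lemma 3 bounds the remaining contribution by $Cnm_S$. If $\theta<1$, use $\hat\Delta_S^2\le\hat\Delta_S^4$ on this event. By Lemma 3 and (9), the contribution is at most
$$C\theta^4\le C\theta^3nm(\delta')\le Cnm_S.$$
This proves (16).

**Summation.** The measure $\nu=-F''$ has mass at most one, and
$$G(s)=\int(s-|\lambda-u|)_+\,\nu(\mathrm du).$$
For $s\ge\delta$, summing over centers $\lambda$ spaced $2\delta$ apart gives at most $2s^2/\delta$. Also
$$m(\delta)\le\delta^2+8\sum_{k\ge0}8^{-k}G(2^k\delta).$$
Hence $\sum m_S/|S|\le C$ at each scale. The first term of (16) therefore contributes $O(n\ln n)$ to (14).

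For the second term, put $a_S=|S|\mu(S)$. Along the dyadic intervals containing a given point, $a_S$ at least halves at each refinement. Consequently,
$$\sum_S\frac{(a_S\wedge t)^2}{|S|}=\int\sum_{S\ni u}\min\Big(a_S,\frac{t^2}{a_S}\Big)\,\mu(\mathrm du)\le4tn.$$
The same calculation for the measure $\mathbb E\mu$ handles the third term. Thus (14) is $O(n\ln n)$. ∎

## VIII. Proof of Theorem 3

Suppose $R$ is not differentiable at some $d>0$. By (6), $F$ is affine with slope $d$ on an interval $[\lambda-\delta,\lambda+\delta]\subset(0,\infty)$. The slopes of $F$ on $(0,\infty)$ are at most $d_{\max}$. It therefore suffices to prove $d\ge d_{\max}$. Continuity of the derivative then follows from convexity.

**A stationary test channel.** Apply $W_{N,\lambda}$ to a uniformly chosen interval of length $N$ containing the origin, and output a fixed letter elsewhere. Call this channel $\mathsf W_N$. Along a subsequence, the joint laws converge weakly to a stationary pair $(X,Y)$ with $X\sim P$. Let $\mathsf W$ be the conditional law of $Y$ given $X$.

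The expected distortion of $W_{N,\lambda}$ is a supergradient of $F_N$ at $\lambda$. By Lemma 1(a), it is within $c/\delta$ of $Nd$. Hence $\mathbb E\rho(X_0,Y_0)=d$ in the limit, and the mutual information of $W_{N,\lambda}$ is
$$I_N=N[F(\lambda)-\lambda d]+O(1).$$

By (1), the joint entropy of $k$ consecutive source blocks is at least the sum of their entropies minus $kc$. So under $W_{N,\lambda}$, consecutive disjoint windows $U$ of length $n$ satisfy
$$\sum_UI(X_U;Y_U)\le I_N+cN/n.$$
Average over the $n$ offsets, use convexity of mutual information in the channel, and let $N\to\infty$. The stationary pair satisfies
$$I(X^n;Y^n)\le n[F(\lambda)-\lambda d]+c.$$

Let $\imath$ be the information density of $(X^n,Y^n)$. For $\lambda'\in\{\lambda,\lambda+\delta\}$, put
$$V_{\lambda'}=\imath+\lambda'\rho(X^n,Y^n)-j_{n,\lambda'}(X^n).$$
The value $F(\lambda')-\lambda'd$ is the same for both multipliers, so $\mathbb EV_{\lambda'}\le c$. By (4), $\mathbb Ee^{-V_{\lambda'}}\le1$. Thus $\mathbb E|V_{\lambda'}|\le c+2$. Subtracting the two variables gives functions $u_n$ with
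$$\sup_n\mathbb E|\rho(X^n,Y^n)-u_n(X^n)|<\infty.\tag{17}$$

**Local changes of the source.** Fix a finite interval $U$. Obtain $X'$ from $X$ by resampling $X_U$ from its conditional law given $X_{U^c}$, using independent randomness. The pair $(X,X')$ is exchangeable.

By (3), for every cylinder set $E$,
$$\mathsf W_N(E|X)\le e^{2\lambda|U|}\mathsf W_N(E|X').$$
The bounded functions $\mathsf W_N(E|\cdot)$ converge weakly in $L^2(P)$ to $\mathsf W(E|\cdot)$. Both $X$ and $X'$ have law $P$, so the inequality passes to the limit. There are countably many cylinders, and hence
$$\mathsf W(\cdot|X)\le e^{2\lambda|U|}\mathsf W(\cdot|X')\quad\text{a.s.}\tag{18}$$
The same holds with $X$ and $X'$ exchanged.

**A coboundary.** Given $(X,X')$, draw $Y,Y'$ independently from $\mathsf W(\cdot|X)$. The process $\omega=(X,Y,Y')$ is stationary under the shift $\tau$. Put
$$f(\omega)=\rho(X_0,Y_0)-\rho(X_0,Y_0').$$
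By (17), the sums $f_n=\sum_{i=0}^{n-1}f\circ\tau^i$ are bounded in $L^1$. This implies $f=\phi-\phi\circ\tau$ for some integrable $\phi$, a standard fact (cf. [17]) whose proof we recall.

The averages $\phi_N=N^{-1}\sum_{n=1}^Nf_n$ are bounded in $L^1$ and satisfy
$$\phi_N-\phi_N\circ\tau=f-N^{-1}f_N\circ\tau\to f\quad\text{in }L^1.$$
By Komlós' theorem [16], an $L^1$-bounded sequence has a subsequence whose Cesàro means converge almost surely to an integrable limit. Take this limit as $\phi$.

Now put $\omega'=(X',Y,Y')$. By (18), its law is at most $e^{4\lambda|U|}$ times the law of $\omega$. The coboundary identity therefore also holds almost surely along the orbit of $\omega'$. Approximating $\phi$ in $L^1$ by cylinder functions shows that
$$\mathbb E|\phi(\tau^n\omega)-\phi(\tau^n\omega')|\to0\quad\text{as }|n|\to\infty.$$
Telescoping from $-n$ to $n$ and letting $n\to\infty$ gives
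$$\sum_{i\in U}[f(\tau^i\omega)-f(\tau^i\omega')]=0\quad\text{a.s.}$$

Thus $\rho(X_U,y_U)-\rho(X'_U,y_U)$ takes the same value at the two conditionally independent samples $y=Y$ and $y=Y'$. It is therefore $\mathsf W(\cdot|X)$-almost surely equal to a constant $\gamma(X,X')$.

The measures $\mathsf W(\cdot|X)$ and $\mathsf W(\cdot|X')$ are equivalent, so $\gamma(X',X)=-\gamma(X,X')$. By exchangeability, $\mathbb E\gamma=0$. That is,
$$|U|\,d=\mathbb E\rho(X'_U,Y_U).\tag{19}$$

**Conclusion.** Let $i\in U$ have distance at least $k$ from $U^c$, and suppose $\psi=\Psi k^{-3}<1/3$. Applying (1) on both sides of $i$ gives
$$\Pr(X_i=a\mid X_{U^c})\ge\frac{(1-\psi)^2}{1+\psi}\Pr(X_0=a)\ge(1-3\psi)\Pr(X_0=a).$$
Given $X_{U^c}$, the variables $X_i'$ and $Y_i$ are independent. Hence $\mathbb E\rho(X_i',Y_i)\ge(1-3\psi)d_{\max}$. In (19), let $|U|\to\infty$ and then $k\to\infty$. This gives $d\ge d_{\max}$. ∎

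## IX. Proof of Theorem 4

By Theorem 1, it suffices to prove
$$n^{-1/2}\sup_{\mathcal K}[\mathbb E\Lambda_n-nR]\to\sup_{\mathcal K}\kappa.\tag{20}$$

**A central limit theorem.** Let $(P^{(n)},\rho^{(n)})\to(P,\rho)$ in $\mathcal K$. Let $b$ attain $d_{\max}$ for the limit, and define $\sigma$ as in Section III. Under $P^{(n)}$, put $T_n=\overline{\rho^{(n)}(X^n,b^n)}$. Then
$$\mathbb E(T_n)_+/\sqrt n\to\sigma/\sqrt{2\pi}.\tag{21}$$

To see this, use Bernstein's method with alternating blocks of lengths $\lceil n^{2/3}\rceil$ and $\lceil n^{1/3}\rceil$. The short blocks and the remainder contribute variance $O(n^{2/3})$. By (1), the joint law of the long blocks has density $1+O(n^{-2/3})$ relative to the product of their laws. Their variance per letter tends to $\sigma^2$, by (2) and dominated convergence. Lemma 2 with $\ell=1$ supplies Lyapunov's condition. Thus $T_n/\sqrt n$ converges in law to $N(0,\sigma^2)$, and bounded second moments give (21).

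**Lower bound.** Always $\mathbb E\Lambda_n\ge nR-1$, by (6). Fix $(P,\rho)\in\mathcal K$ with $d_{\max}=d$. Then $R=0$, and (7) gives $\Lambda_n\ge\lambda_0(T_n)_+-1$. Now apply (21).

**Upper bound.** By compactness, it suffices to consider a sequence or subsequence $(P^{(n)},\rho^{(n)})\to(P,\rho)$ and bound the upper limit by $\kappa(P,\rho)$. Quantities at blocklength $n$ now refer to $(P^{(n)},\rho^{(n)})$, whose Lagrangian and rate-distortion function we denote by $F^{(n)}$ and $R^{(n)}$.

Each $F_k$ is jointly continuous in $(P,\rho,\lambda)$. Lemma 1(a) therefore gives $F^{(n)}\to F$ uniformly on $[0,L]$.

By (8) and dyadic chaining, every interval $S\subset[0,L]$ satisfies
$$\Big\|\max_{\lambda,\lambda'\in\mathcal G\cap S}|\overline{j_{n,\lambda}}-\overline{j_{n,\lambda'}}|\Big\|_4\le C\sum_{k\ge0}2^{k/4}\sqrt{n|S|2^{-k}}\le C\sqrt{n|S|}.\tag{22}$$
In particular, $M_n=\max_{\mathcal G}|\overline{j_{n,\lambda}}|$ has $\mathbb EM_n^2\le Cn$.

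Let $\Sigma$ be the set of maximizers in (6) for the limit $(P,\rho)$. Fix $\epsilon\in(0,1)$, and choose an $\epsilon$-net $\lambda_1,\dots,\lambda_q$ in $\Sigma$ with $q\le C/\epsilon$.

There is $\eta>0$ such that, for large $n$, every multiplier farther than $\epsilon$ from $\Sigma$ satisfies
$$F^{(n)}(\lambda)-\lambda d\le R^{(n)}-\eta.$$
Hence $\Lambda_n-nR^{(n)}$ is at most $c+(2M_n-n\eta)_+$ plus the maximum of $\overline{j_{n,\lambda}}$ over the remaining grid points. The term $(2M_n-n\eta)_+$ has expectation $O(1)$. Applying (8) and (22) near each $\lambda_i$ gives
$$\mathbb E\Lambda_n-nR^{(n)}\le\mathbb E\max_{i\le q}\overline{j_{n,\lambda_i}}+C\epsilon^{1/4}\sqrt n+O(1).\tag{23}$$

If $d\ne d_{\max}$ for the limit, Theorem 3 shows that $\Sigma$ is a single point. The expectation on the right is then zero.

If $d=d_{\max}$, then $\Sigma=[0,\lambda_0]$. Fix $i$ and put
$$\xi_k=\lambda_i\rho^{(n)}(X^k,b^k)-j_{k,\lambda_i},$$
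computed under $(P^{(n)},\rho^{(n)})$. For fixed $k$, the right side of Lemma 1(d) tends to zero as $n\to\infty$. Since $\xi_k$ is bounded, $\|\xi_k\|_4\to0$. Lemma 2 now gives
$$\limsup_n\|\overline{\xi_n}\|_4/\sqrt n\le C/\sqrt\ell\quad\text{for every }\ell.$$
Thus $\overline{j_{n,\lambda_i}}=\lambda_iT_n+o(\sqrt n)$ in $L^4$. The expectation on the right of (23) is therefore at most $\lambda_0\mathbb E(T_n)_++o(\sqrt n)$.

Using (21) and letting $\epsilon\to0$ proves (20). ∎

## Appendix A: Proof of Lemma 2

Let $\eta_1,\dots,\eta_N$ be centered functions of disjoint source intervals, listed from left to right. Put $a_p=\max_i\|\eta_i\|_p$. We first verify a Rosenthal-type inequality (cf. [18]):
$$\mathbb E\Big(\sum_i\eta_i\Big)^4\le C(N^2a_2^4+Na_4^4),\tag{24}$$
where $C$ depends only on $\Psi$. Expand the fourth power and apply (2).

- The terms $\eta_i^4$ and $\eta_i^3\eta_k$ contribute at most $CNa_4^4$.
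- The terms $\eta_i^2\eta_k^2$ with $i\ne k$ contribute at most $CN^2a_2^4$.
- With three distinct indices, an unrepeated factor is outermost. The term is at most $Cg^{-3}a_2^4$, where $g$ is the gap between that index and the nearest other one. The total is at most $CN^2a_2^4$.
- With four distinct indices and outer gaps $g,g'$, the term is at most $C\max(g,g')^{-3}a_2^4$. The total is again at most $CN^2a_2^4$.

Now bisect $\{1,\dots,n\}$ as evenly as possible, to depth $s=\lceil\log_2(n/\ell)\rceil$. There are at most $2n/\ell$ leaves, each of length at most $\ell$. The variable $\overline{\xi_n}$ is the sum of the centered leaf terms and the centered cut terms.

By (24), the cut terms at depth $i$ have a sum with $L^4$ norm at most $C2^{i/2}C_0$. Sum over $i<s$ and apply (24) to the leaves. ∎

## Appendix B: Proof of Lemma 3

Fix $\lambda$, and define
$$\ell(\delta)=\lceil1/m(\delta)\rceil,\qquad a(\delta)=\max_{k\le\ell(\delta)}\|\Delta_k(\delta)\|_4.$$
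The cut terms of $\Delta$ are bounded in $L^4$, uniformly in the multipliers. By Lemma 2 with $\ell=\min(n,\ell(\delta))$, it suffices to show $a(\delta)\le C$.

Let $w\ge2$ be an integer to be chosen, and let $C_w$ denote constants that may also depend on $w$. Lemma 1(c) gives $\mathbb Ee^{-\Delta_k(\delta)/2}\le1$, so the negative part of $\Delta_k(\delta)$ is bounded in $L^4$.

Write $\lambda\pm\delta=(1-1/w)\lambda+(\lambda\pm w\delta)/w$. Lemma 1(c) then gives
$$\Delta_k(\delta)=w^{-1}\Delta_k(w\delta)+e_1+e_2,\qquad\mathbb Ee^{e_1}\le1,\quad\mathbb Ee^{e_2}\le1.$$
Bounding the positive and negative parts separately, we obtain
$$\|\Delta_k(\delta)\|_4\le C+w^{-1}\|\Delta_k(w\delta)\|_4.\tag{25}$$

Let $\delta\le L$. For $i\le\ell(w\delta)$, (9) and the bound on the negative part give $\|\Delta_i(w\delta)\|_1\le C_w$. Interpolation between $L^1$ and $L^4$ yields
$$\|\Delta_i(w\delta)\|_2\le C_w\,a(w\delta)^{2/3}.$$

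By (9), $\ell(\delta)\le w^3\ell(w\delta)$. Hence $0\le\mathbb E\Delta_k(w\delta)\le C_w$ for $k\le\ell(\delta)$. Apply Lemma 2 at scale $\min(k,\ell(w\delta))$ to the right side of (25). This gives
$$a(\delta)\le C_w\big(1+a(w\delta)^{2/3}\big)+C_\Psi w^{-1/4}a(w\delta).$$
Choose $w$ with $C_\Psi w^{-1/4}\le1/2$. Young's inequality then gives
$$a(\delta)\le C+\tfrac34a(w\delta),\qquad0<\delta\le L.$$

For $L<\delta\le wL$, we have $\ell(\delta)=1$. Since $|j_{1,\lambda'}|\le|\lambda'|$, it follows that $a(\delta)\le4(w+1)L$ in this range. Iterating the recursion completes the proof. ∎

## Appendix C: Proof of Corollary 2

By Theorem 4, only chains with $d_{\max}=d$ matter. After relabeling, such a chain has $\Pr(X_0=1)=d$ and transition probabilities
$$p_{01}=\gamma d,\qquad p_{10}=\gamma(1-d),\qquad0<\gamma<2.$$
With $\beta=\gamma/(2-\gamma)$, we have $\sigma^2=d(1-d)/\beta$.

Equations (4) and (7), with $b=0$ and $y=1^k$, give
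$$\mathbb E\exp\Big(\lambda_0\sum_{i=1}^k(2X_i-1)\Big)\le1\quad\text{for all }k.\tag{26}$$
Taking $k=1$ gives $\lambda_0\le\ln\frac{1-d}d$.

If $\beta<1$, letting $k\to\infty$ in (26) shows that the positive matrix $T=(p_{ab})\operatorname{diag}(e^{-\lambda_0},e^{\lambda_0})$ has spectral radius at most one. Thus $\det(\mathrm{Id}-T)\ge0$, which gives
$$\lambda_0\le\ln\frac{p_{00}}{p_{11}}=2\operatorname{artanh}\big(\beta(1-2d)\big)\le\beta\ln\frac{1-d}d.$$

For every $\beta$, therefore,
$$\lambda_0\sigma\le\sqrt{d(1-d)}\,\ln\frac{1-d}d.$$
The Bernoulli$(d)$ source has $\beta=1$ and $\lambda_0=\ln\frac{1-d}d$, so it attains equality. ∎
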